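\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\clD}{\mathcal D}
\newcommand{\clM}{\mathcal M}
\newcommand{\clO}{\mathcal O}
\newcommand{\clU}{\mathcal U}
\newcommand{\clV}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eum}{\mathfrak m}
\newcommand{\eup}{\mathfrak p}
\newcommand{\st}[1]{{}^*\!#1}
\newcommand{\oli}{\overline}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Srj}{\textup{(\textsf{Srj})}}
\newcommand{\Rat}{\textup{(\textsf{R})}}
\newcommand{\Ball}{\textup{(\textsf{B})}}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}

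\begin{document}

\title{A Short Proof of Pop's Criteria for Surjectivity on Local Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \textsc{Pop}'s criteria for a morphism of varieties over a number field to be surjective on local points at almost all places. The proof uses neither resolution of singularities nor the Ax--Kochen--Ershov Principle. Its tools are Hensel's Lemma, ultraproducts, and the theorems of Lang--Weil and Chebotarev.
\end{abstract}

\maketitle

\section{Introduction/Motivation}

Let $k$ be a number field and $f:X\to Y$ a morphism of $k$-varieties, that is, of separated $k$-schemes of finite type. We are concerned with geometric characterizations of the property
\[
\Srj\qquad X(k_\eup)\to Y(k_\eup)\ \text{\it is onto for all but finitely many places $\eup$ of $k$.}
\]
The first results dealt with smooth proper $X$, $Y$ and a geometrically integral generic fiber. Looking for a geometric proof of the Ax--Kochen theorem on $p$-adic forms, \textsc{Colliot-Th\'el\`ene} \cite{CT} conjectured that \Srj\ holds if the generic fiber has a regular model with split special fiber at each discrete $k$-valuation of $k(Y)$. \textsc{Denef} \cite{Df} proved this, and showed that divisorial valuations suffice. \textsc{Loughran--Skorobogatov--Smeets} \cite{LSS} weakened ``split'' to ``pseudo-split'' and obtained a condition which is also necessary. Both papers rest on weak toroidalization of morphisms.

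\textsc{Pop} \cite{P} then found a criterion for arbitrary morphisms, and deduced from it a birational criterion for proper varieties. His proof of the former uses the Ax--Kochen--Ershov Principle (AKE) and an embedding theorem for pseudo-finite fields. His deduction of the latter uses Hironaka's theorem as well. We reprove both criteria, with the following simplifications:
\begin{itemize}
\item AKE and the model theory of $\ZZ$-groups are replaced by one extension lemma, which we prove directly from the lifting of simple roots.
\item The birational criterion is obtained by moving local points into generic position. No variety is resolved or otherwise modified.
\item The Galois-theoretic condition is read off from a single Frobenius automorphism.
\end{itemize}

To state the criteria we need some notation. The value group and residue field of a valued field $(N,w)$ are written $wN$ and $Nw$. For a function field $N|k$, i.e., a finitely generated extension, $\clD(N|k)$ consists of the trivial valuation and the \defi{prime divisors}. The latter are the valuations defined by codimension one points of normal models. Equivalently, they are the $k$-valuations with $\td(Nw|k)=\td(N|k)-1$, see \cite[Ch.~VI, \S14]{ZS}.

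Let $M|N$ be finitely generated. We call $v\in\clD(M|k)$ \defi{unramified over} $w$ if $v|_N=w$ and, in case $w$ is non-trivial, $vM=wN$. A finitely generated extension $m|l$ is \defi{split at} $\sigma\in G_l={\rm Gal}(\oli l|l)$ if $\sigma$ stabilizes one of the fields whose product is $m\otimes_l\oli l$. Given a family $\clM$ of finitely generated extensions of $N$, we call $N$ \defi{pseudo-split in} $\clM$ if:
\begin{quote}\it
For all $w\in\clD(N|k)$ and $\sigma\in G_{Nw}$, there are $M\in\clM$ and $v\in\clD(M|k)$ such that $v$ is unramified over $w$ and $Mv|Nw$ is split at $\sigma$.
\end{quote}
For $\clM=\{M\}$ one says, as in \cite{P}, that $\clD(N|k)$ is pseudo-split in $\clD(M|k)$. The morphism $f$ is \defi{pseudo-split} if, for every scheme point $y\in Y$, the residue field $k(y)$ is pseudo-split in $\{k(x)\mid f(x)=y\}$. Finally, consider the following condition on an integral variety $Z$:
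\begin{quote}
\Rat\quad\it Each $z\in Z$ is the center of a valuation of the function field of $Z$ whose residue field equals that of $z$.
\end{quote}
This is one of the two requirements defining the \defi{valuation-regular-like} varieties of \cite{P}, which include the smooth ones. We do not need the other requirement.

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{thmA}
Let $f:X\to Y$ be a dominant morphism of proper integral $k$-varieties satisfying \Rat, for instance valuation-regular-like ones. Put $K=k(X)$ and $L=k(Y)$. Then \Srj\ holds if and only if $\clD(L|k)$ is pseudo-split in $\clD(K|k)$. Thus, for such morphisms, \Srj\ depends only on $K|L$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{P}}]\label{thmB}
An arbitrary morphism of $k$-varieties satisfies \Srj\ if and only if it is pseudo-split.
\end{theorem}

We keep Pop's idea of comparing an ultraproduct of completions of $k$, with residue field $\kappa$, to the Henselization of $\kappa(t)$. A similar comparison occurs in \cite[6.3]{Df}, where it is credited to a conversation with Colliot-Th\'el\`ene, Gabber and Wittenberg. The extension lemma (Key Lemma~\ref{key}) is a case of the embedding lemmas of \textsc{Basarab} \cite{Ba} and \textsc{Kuhlmann} \cite{Ku1}. We prove it by expanding polynomials at roots of their derivatives, a device of \textsc{Cohen} \cite{Co} and \textsc{Flenner} \cite[\S3]{Fl}. Statements close to Lemma~\ref{dense} are known from \textsc{Kuhlmann--Prestel} \cite{KP} and \cite{Ku2}. Our contribution is the route through these ideas: the chain of groups \eqref{chain} below reduces both theorems to the Key Lemma, and Section~4 bypasses the comparison of valuations on cofinal systems of models in \cite[\S4]{P}.

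\section{Notations and Basic Facts}

\subsection{Ultraproducts of localizations}
Fix a non-principal ultrafilter $\clU$ on $\NN$, and write $\st S=S^\NN/\clU$ for ultrapowers. We use \L o\'s's theorem, and the $\aleph_1$-saturation of ultraproducts over $\clU$: countably many first order conditions on countably many unknowns have a common solution if any finitely many do. See \cite[Ch.~7]{FJ}.

A sequence $\underline\eup=(\eup_i)_{i\in\NN}$ of distinct finite places of $k$, with residue fields $\FF_i$, defines three extensions of $k$:
\[
\Omega=\prod_i k_{\eup_i}\big/\,\clU,\qquad
\kappa=\prod_i\FF_i\big/\,\clU,\qquad
F=\kappa(t)^h.
\]
Here $F$ is the Henselization for the $t$-adic valuation, so it is algebraic over $\kappa(t)$. Both $\Omega$ and $F$ are Henselian with residue field $\kappa$, and their valuations are trivial on $k$. Their value groups are $\Gamma:=\st\ZZ$ and $\ZZ$, respectively. By saturation, $\kappa$ is uncountable.

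\begin{fact}\label{los}
Property \Srj\ holds if and only if $X(\Omega)\to Y(\Omega)$ is onto for every $\underline\eup$.
\end{fact}

\begin{proof}
One has $Z(\Omega)=\prod_iZ(k_{\eup_i})/\clU$ for every $k$-variety $Z$. So $f$ is onto on $\Omega$-points iff it is onto on $k_{\eup_i}$-points for $\clU$-almost all $i$.
\end{proof}

\subsection{Residue fields}
The arithmetic input consists of two classical results.
\begin{itemize}
\item[--] (Lang--Weil) Every geometrically integral $\kappa$-variety has a $\kappa$-point. See \cite{Ax} or \cite[Ch.~11]{FJ}.
\item[--] (Chebotarev) Let $\sigma$ be an automorphism of finite order of a finitely generated domain $B\supset\ZZ$. For infinitely many primes $p$ there is a homomorphism $\phi:B\to\oli\FF_p$ with $\phi(\sigma b)=\phi(b)^p$ for all $b\in B$.
\end{itemize}
The second is \cite[Theorem 7]{Se} for the cover $B|B^\sigma$, restricted to an open set where it is normal and \'etale. Indeed, the closed points with Frobenius $\sigma$ have positive density, whereas those with non-prime residue field, or above a given prime, have density zero.

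The Frobenius automorphisms of $\oli\FF_i|\FF_i$ define an automorphism $\Phi$ of the algebraically closed field $\tilde\kappa=\prod_i\oli\FF_i/\clU$, with fixed field $\kappa$. Let $l|k$ be a function field. We call $\sigma\in G_l$ a \defi{Frobenius} of a $k$-embedding $\iota:l\to\kappa$ if $\oli\iota\sigma=\Phi\oli\iota$ for some extension $\oli\iota:\oli l\to\tilde\kappa$ of $\iota$. Every $\iota$ has a Frobenius, because $\Phi$ preserves the algebraic closure of $\iota(l)$.

\begin{fact}\label{frob}
{\rm1)} Every $\sigma\in G_l$ is a Frobenius of some $\iota:l\to\kappa$, for a suitable $\underline\eup$.

{\rm2)} Let $\sigma$ be a Frobenius of $\iota$. A finitely generated extension $m|l$ is split at $\sigma$ if and only if $\iota$ extends to an embedding $m\to\kappa$.
\end{fact}

\begin{proof}
To 1): Write $\oli l$ as an increasing union of $\sigma$-stable finitely generated $\clO_k$-algebras $B_i$. By Chebotarev there are distinct primes $p_i$ and maps $\phi_i:B_i\to\oli\FF_{p_i}$ with $\phi_i(\sigma b)=\phi_i(b)^{p_i}$. Since $\sigma$ fixes $\clO_k$, the prime $\eup_i=\clO_k\cap\ker\phi_i$ has residue field $\FF_{p_i}$. Then $\oli\iota=(\phi_i)_i:\oli l\to\tilde\kappa$ is a $k$-embedding with $\oli\iota\sigma=\Phi\oli\iota$, and therefore $\oli\iota(l)\subset\kappa$.

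To 2): Let $l'$ be the algebraic closure of $l$ in $m$. The factors of $m\otimes_l\oli l$ correspond to the $l$-embeddings $\tau:l'\to\oli l$, and $\sigma\tau=\tau$ iff $\oli\iota\tau(l')\subset\kappa$. So $m|l$ is split at $\sigma$ iff $\iota$ extends to $l'\to\kappa$. Every finitely generated $l'$-subalgebra of $m$ is geometrically integral, so by Lang--Weil any embedding $l'\to\kappa$ extends to a homomorphism on it. By saturation it extends to $m$.
\end{proof}

\subsection{Pseudo-split extensions}
A $k$-embedding $N\to F$ \defi{induces} a pair $(w,\iota)$, consisting of a valuation $w$ of $N$ and a $k$-embedding $\iota:Nw\to\kappa$. The next fact is the valuation theory of \cite[\S3.2]{P}, shortened by using Hensel's Lemma for smooth schemes.

\begin{fact}\label{div}
Let $M|N$ be an extension of function fields over $k$.

{\rm1)} The valuation $w$ induced by a $k$-embedding $N\to F$ lies in $\clD(N|k)$.

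{\rm2)} Let $v\in\clD(M|k)$ be unramified over $w$, and let $\iota:Mv\to\kappa$ be a $k$-embedding. Every $k$-embedding $N\to F$ inducing $(w,\iota|_{Nw})$ extends to an embedding $M\to F$ inducing $(v,\iota)$. If $w$ is trivial and $v$ is not, its image can be made to contain $t$.
\end{fact}

\begin{proof}
To 1): The image of $N$ lies in a finite extension $N'\subset F$ of $l(t)$, for some function field $l|k$ inside $\kappa$. The valuation $v$ of $N'$ satisfies $\td(N'v|k)=\td(N'|k)-1$. Since $\td(N'v|Nw)\le\td(N'|N)$, we get $\td(Nw|k)\ge\td(N|k)-1$.

To 2): If $w$ is trivial and $v$ is not, choose a uniformizer $\pi$ of $v$ and replace $N$ by the rational function field $N(\pi)$, embedded by $\pi\mapsto t$. We may thus assume $\eum_v=\eum_w\clO_v$. Now $\clO_v$ is flat and essentially of finite type over $\clO_w$, and $Mv|Nw$ is separable. Hence $\clO_v$ is a localization of a smooth $\clO_w$-algebra $A$. By Hensel's Lemma, $A\to Mv\to\kappa$ lifts to an $\clO_w$-homomorphism $A\to\clO_F$; see \cite[17.5.1, 18.5.17]{EGA} for these two steps. This map extends to a local homomorphism $\clO_v\to\clO_F$. It is injective, because $\clO_v$ is either a field or a discrete valuation ring with a uniformizer in $N$.
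\end{proof}

\begin{proposition}\label{dict}
A function field $N|k$ is pseudo-split in $\clM$ if and only if, for every $\underline\eup$, every $k$-embedding $N\to F$ extends to some $M\in\clM$.
\end{proposition}

\begin{proof}
Let $N$ be pseudo-split in $\clM$, and let $N\to F$ induce $(w,\iota)$. By Fact~\ref{div},~1), the definition applies to $w$ and a Frobenius of $\iota$, and yields $M$ and $v$. Then $\iota$ extends to $Mv$ by Fact~\ref{frob},~2), and $N\to F$ extends to $M$ by Fact~\ref{div},~2).

Conversely, given $w$ and $\sigma$, choose $\underline\eup$ and $\iota:Nw\to\kappa$ with Frobenius $\sigma$. Fact~\ref{div},~2), applied to $N|k$, gives an embedding $N\to F$ inducing $(w,\iota)$, whose image contains $t$ if $w$ is non-trivial. Extend it to some $M\in\clM$. The induced $v\in\clD(M|k)$ is then unramified over $w$, and $\iota$ extends to $Mv$. So $Mv|Nw$ is split at $\sigma$.
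\end{proof}

\section{Proof of Theorem~\ref{thmB}}

\subsection{Setup and reduction to the Key Lemma}
An $F$-point of $Y$ is a point $y\in Y$ together with a $k$-embedding $k(y)\to F$. So Proposition~\ref{dict} says that $f$ is pseudo-split iff $X(F)\to Y(F)$ is onto for every $\underline\eup$. In view of Fact~\ref{los}, Theorem~\ref{thmB} follows from:

\begin{theorem}\label{transfer}
The map $X(\Omega)\to Y(\Omega)$ is onto if and only if $X(F)\to Y(F)$ is onto.
\end{theorem}

For a valued field $(E,v)$, let $\RV(E)=E^\times/(1+\eum_v)$ be its group of \defi{leading terms}. It contains $(Ev)^\times$, with quotient $vE$. Write $[a]$ for the class of $a$, and put $[0]=0$. A \defi{morphism} $\rho:\RV(E)\to\RV(E')$ is a group homomorphism which restricts to an embedding of residue fields, and sends elements of positive value to elements of positive value. Put $\rho(0)=0$. An embedding $j:N\to E'$ of a subfield $N\subset E$ \defi{realizes} $\rho$ if $[ja]=\rho[a]$ for all $a\in N$.

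A \defi{ball} is a set $\{z\mid v(z-c)>v(e)\}$ with $e\ne0$. By saturation, every ultraproduct over $\clU$ of valued fields satisfies:
\[
\Ball\qquad\text{\it Every countable chain of balls has non-empty intersection.}
\]

\begin{keylemma}\label{key}
Let $E$, $E'$ be Henselian of residue characteristic zero, with $E'$ satisfying \Ball, and let $\rho:\RV(E)\to\RV(E')$ be a morphism. If $N\subset M\subset E$ are countable subfields, then every realization of $\rho$ on $N$ extends to a realization on $M$.
\end{keylemma}

We first deduce Theorem~\ref{transfer}. Choosing uniformizers gives $\RV(k_{\eup_i})=\FF_i^\times\times\ZZ$ and $\RV(F)=\kappa^\times\times\ZZ$, and $\RV$ commutes with ultraproducts. The point is that $\Omega$ and $\st F$ have \emph{the same} value group $\Gamma$, since they are formed with the same ultrafilter. So there is a chain of morphisms
\begin{equation}\label{chain}
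\underbrace{\kappa^\times\times\ZZ}_{\RV(F)}\ \longrightarrow\
\underbrace{\kappa^\times\times\Gamma}_{\RV(\Omega)}\ \longrightarrow\
\underbrace{\st\kappa^\times\times\Gamma}_{\RV(\st F)}\ \longrightarrow\
\underbrace{\st\kappa^\times\times\st\Gamma}_{\RV(\st\Omega)},
\end{equation}
each of which is the identity on one factor and the diagonal embedding on the other. The composite of two consecutive arrows is induced by the diagonal embedding $F\to\st F$, respectively $\Omega\to\st\Omega$. The identity of $k$ realizes all three arrows.

\begin{lemma}\label{back}
Let $(E,E')$ be $(F,\Omega)$ or $(\Omega,\st F)$, and let $\rho:\RV(E)\to\RV(E')$ be the arrow in \eqref{chain}. Let $k\subset N\subset E$ be a countable field and $y\in Y(N)$. Then $\rho$ is realized by a $k$-embedding $j:N\to E'$. For every such $j$, if $j(y)\in f(X(E'))$, then $y\in f(X(E))$.
\end{lemma}

\begin{proof}
The Key Lemma extends the identity of $k$ to $j$. Suppose that $j(y)$ has a preimage in $X(E')$. This preimage is defined over a countable field $M$ with $jN\subset M\subset E'$. The map $j^{-1}:jN\to E\subset\st E$ realizes the next arrow of \eqref{chain}, so it extends to $M$ by the Key Lemma. We obtain a point of $X(\st E)$ above $y$, and $\clU$-almost all of its components are points of $X(E)$ above $y$.
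\end{proof}

Every point of $Y(E)$ is defined over some countable $N$. Hence surjectivity on $\Omega$-points implies surjectivity on $F$-points. The latter implies surjectivity on $\st F$-points, and hence on $\Omega$-points. This proves Theorems~\ref{transfer} and~\ref{thmB}, granted the Key Lemma.

\subsection{Proof of the Key Lemma~\ref{key}}
For $a\in E$ and $a'\in E'$, write $a\sim a'$ if $\rho[a]=[a']$. This relation respects products and quotients. If $a\sim a'$ and $a$ is integral, then so is $a'$, and $\rho$ maps the residue of $a$ to that of $a'$. Dividing a finite sum by a term of least value and taking residues, one gets:
\begin{equation}\label{sum}
\text{If $a_n\sim a'_n$ for all $n$ and $v\big(\textstyle\sum a_n\big)=\min v(a_n)$, then $\sum a_n\sim\sum a'_n$.}
\end{equation}

Replace $E$ by the algebraic closure of $M$ in $E$, which is countable and Henselian. By Zorn's Lemma we may assume that the realization $j:N\to E'$ has no proper extension, and we must show that $N=E$. Suppose not, and choose $x\in E\setminus N$ of \emph{least degree} $d\le\infty$ over $N$. For $a\in N$ consider the ball
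\[
B_a=\{x'\in E'\mid x-a\sim x'-ja\}.
\]
If $v(x-b)\ge v(x-a)$, then $B_b\subset B_a$, by \eqref{sum} applied to $x-a=(x-b)+(b-a)$. So the $B_a$ form a countable chain.

Let $0\ne P\in N[T]$. The polynomials $P^{(n)}$, $0\le n\le\deg P$, have finitely many roots $b\in N$. Take any $a\in N$ such that $v(x-a)\ge v(x-b)$ for all these $b$. Write $P(a+T)=\sum c_nT^n$ and $e_n=c_n(x-a)^n$, so that $P(x)=\sum e_n$. Let $e_r$ be a term of least value, and put
\[
Q(T)=P\big(a+(x-a)T\big)/e_r=\sum(e_n/e_r)\,T^n.
\]
Let $m\ge0$ be the multiplicity of $1$ as a root of the reduction $\oli Q\ne0$. If $m\ge1$, then $1$ is a simple root of $\oli Q{}^{(m-1)}$, as the residue characteristic is zero. It lifts to a root $\tau\in E$ of $Q^{(m-1)}$. Then $b=a+(x-a)\tau$ is a root of $P^{(m-1)}$ with $v(x-b)>v(x-a)$. By the choice of $a$ we have $b\notin N$, so the minimality of $d$ gives $\deg P-(m-1)\ge d$.

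For $x'\in B_a$ we have $e_n\sim e'_n:=j(c_n)(x'-ja)^n$. This leads to two conclusions.
\begin{itemize}
\item[a)] \emph{If $\deg P<d$, then $P(x)\sim(jP)(x')$ for all $x'\in B_a$.} Indeed, here $m=0$, so \eqref{sum} applies to $\sum e_n$.
\item[b)] \emph{If $d<\infty$ and $P$ is the minimal polynomial of $x$, then $jP$ has a root in $B_a$.} Indeed, here $Q(1)=0$, so $m=1$. Take any $x'\in B_a$. The polynomial $\sum(e'_n/e'_r)T^n$ has reduction $\rho(\oli Q)$, hence a root $\tau'\in E'$ with residue $1$. The required root is $ja+(x'-ja)\tau'$.
\end{itemize}

If $d=\infty$, choose $x'\in\bigcap_aB_a$ by \Ball. If $d<\infty$, let $P$ be the minimal polynomial of $x$. By b), every ball of the chain contains one of the finitely many roots of $jP$, so some root $x'$ lies in all of them. In either case $x\mapsto x'$ extends $j$ to a homomorphism on $N[x]$. Each $g\in N[x]$ is a polynomial in $x$ of degree $<d$, so $g\sim jg$ by a). Thus the homomorphism is injective and extends to a realization on $N(x)$, a contradiction.\qed

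\subsection{Final Remarks}
The same proof gives the characteristic zero case of the more general \cite[Theorem 3.2]{P}. There $k$ is any field of characteristic zero with a set $\Sigma$ of discrete valuations. For each finite $A\subset k^\times$, the set $U_A$ of those $\eup\in\Sigma$ at which $A$ consists of units is assumed non-empty. One forms $\Omega$, $\kappa$, $F$ using the ultrafilters $\clV$ on $\Sigma$ which contain all $U_A$. In the definition of pseudo-splitness, ``for all $\sigma$'' becomes ``for all $\clV$ and all $k$-embeddings $\iota:Nw\to\kappa$'', and ``split at $\sigma$'' becomes ``$\iota$ extends to $Mv$''. The assertion is that $f$ is pseudo-split in this sense iff it is onto on $k_\eup$-points for all $\eup$ in some $U_A$.

Fact~\ref{los}, Fact~\ref{div} and Proposition~\ref{dict} carry over, and Fact~\ref{frob} is no longer needed. For Theorem~\ref{transfer}, replace $k$ by a countable field of definition of $f$, form \eqref{chain} using $\clV$, and then replace all four fields by their $\clU$-ultrapowers to ensure \Ball. This does not affect surjectivity. Each of the first two fields remains existentially closed in the field two steps further on, which is all that the last sentence of the proof of Lemma~\ref{back} uses.

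We do not treat the conditional statement of \cite{P} in positive characteristic, where a form of AKE is taken as a hypothesis.

\section{Proof of Theorem~\ref{thmA}}

Let $Z$ be an integral variety over a field $N$, with function field $M$, and let $E|N$ be a field extension. A point of $Z(E)$ is \defi{generic} if it is given by an $N$-embedding $M\to E$.

\begin{lemma}\label{dense}
Let $(E,v)$ be an uncountable Henselian discretely valued field of characteristic zero, $N\subset E$ a countable subfield, and $Z$ an integral $N$-variety satisfying \Rat. Then the generic points are dense in $Z(E)$ for the $v$-adic topology.
\end{lemma}

\begin{proof}
Let $P\in Z(E)$ have image $z\in Z$, and view the residue field $N(z)$ inside $E$.

\underline{Case 1}. $z$ is a smooth point. Choose an \'etale map $Z'\to\mathbb A^d_N$ on a neighborhood $Z'$ of $z$. The map $Z'(E)\to E^d$ is open, by the implicit function form of Hensel's Lemma \cite[\S3.1]{GGM}. Since balls in $E$ are uncountable, the $d$-tuples algebraically independent over $N$ are dense in $E^d$. Any point above such a tuple is generic.

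\underline{Case 2}. $z$ is singular. By Case 1, it suffices to approximate $P$ by smooth points. Let $\pi$ be a uniformizer of $E$, and give $\st E$ the coarsened valuation with ring $\st\clO_v[1/\pi]$. Its maximal ideal consists of the \emph{infinitesimals}, the elements of $\bigcap_{n\in\NN}\pi^n\,\st\clO_v$. This valuation is trivial on $E$, so it has residue characteristic zero. It is Henselian, being a coarsening of a Henselian valuation. It satisfies \Ball\ by saturation, because each of its balls is a countable intersection of balls for the original valuation.

Give $M$ a valuation $u$ with center $z$ and residue field $N(z)$. We construct a morphism $\rho:\RV(M)\to\RV(\st E)$. List the elements of positive value of $\RV(M)$ as $g_1,g_2,\dots$, and let $G_n$ be the group generated by $N(z)^\times$ and $g_1,\dots,g_n$. The group $uG_n$ is free of finite rank, so there is a retraction $r_n:G_n\to N(z)^\times$. No non-empty sum of the $ug_i$, with repetitions allowed, is zero. Hence, by separating $0$ from their convex hull, we find a homomorphism $\lambda_n:uG_n\to\ZZ$ which is positive on $ug_1,\dots,ug_n$. After multiplying $\lambda_n$ by a large integer, the homomorphism
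\[
\rho_n:G_n\to E^\times,\qquad g\mapsto r_n(g)\,\pi^{\lambda_n(ug)},
\]
satisfies $v(\rho_n(g_i))\ge n$ for $i\le n$. Then $(\rho_n)_n:\RV(M)=\bigcup_nG_n\to\st E^\times$ is the inclusion on $N(z)^\times$ and sends each $g_i$ to an infinitesimal. Taking leading terms gives $\rho$.

The inclusion $N\subset\st E$ realizes $\rho$. Apply the Key Lemma to the Henselization of $(M,u)$, which has the same leading terms as $M$. We get an $N$-embedding $j:M\to\st E$ realizing $\rho$, so $ja-a(P)$ is infinitesimal for all $a\in\clO_{Z,z}$. The point of $Z(\st E)$ defined by $j$ is generic, hence lies in the smooth locus. So, given a neighborhood of $P$, $\clU$-almost all components of this point are smooth points in that neighborhood.
\end{proof}

Now let $f$ be as in Theorem~\ref{thmA}. By Proposition~\ref{dict}, we have to show that \Srj\ holds iff, for every $\underline\eup$, every $k$-embedding $L\to F$ extends to $K$.

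\subsection{The implication ``$\,\Rightarrow\,$''}
Assume \Srj, and let a $k$-embedding $L\to F$ be given. By Fact~\ref{los} and Theorem~\ref{transfer}, the generic fiber $X_L$ has an $F$-point. It is an integral $L$-variety with function field $K$, and it satisfies \Rat\ because its local rings are local rings of $X$. By Lemma~\ref{dense} it has a generic $F$-point, that is, there is an $L$-embedding $K\to F$.

\subsection{The implication ``$\,\Leftarrow\,$''}
By assumption, all generic points of $Y(F)$ lie in $f(X(F))$, for every $\underline\eup$. Suppose that \Srj\ fails, and choose $\underline\eup$ with $f(X(k_{\eup_i}))\ne Y(k_{\eup_i})$ for all $i$. As $X$ is proper, $f(X(k_{\eup_i}))$ is compact. By Lemma~\ref{dense}, its complement contains a generic point $y_i:L\to k_{\eup_i}$. The $y_i$ define an embedding $L\subset\Omega$, and the corresponding point $y\in Y(L)\subset Y(\Omega)$ is not in $f(X(\Omega))$.

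Let $j:L\to\st F$ be a realization as in Lemma~\ref{back}. Choose a non-empty affine open $\Spec A\subset Y$, represent $j|_A$ by $k$-homomorphisms $j_i:A\to F$, and list the non-zero elements of $A$ as $a_1,a_2,\dots$ By Lemma~\ref{dense}, there are generic points $j'_i:L\to F$ so close to $j_i$ that
\[
[j'_ia_n]=[j_ia_n]\qquad\text{whenever $n\le i$ and $j_ia_n\ne0$.}
\]
For fixed $n$, these two conditions hold for $\clU$-almost all $i$. Thus $j'=(j'_i)_i:L\to\st F$ has the same leading terms as $j$ on $A$, hence on $L$, and is again a realization. Each $j'_i$ lies in $f(X(F))$, so $j'(y)\in f(X(\st F))$. Lemma~\ref{back} now gives $y\in f(X(\Omega))$, a contradiction. Theorem~\ref{thmA} is proved.\qed

\end{document}
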